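\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symplectic cohomology of Fano toric manifolds]
{Continuation maps, toric divisors, and the symplectic cohomology of Fano toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ritter's closed-string mirror theorem for admissible
non-compact toric manifolds, over any field: quantum cohomology has the Batyrev
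presentation, and symplectic cohomology is its localization at the toric divisors,
which is the Jacobian ring of the superpotential.

The main step is to show that rotation around a toric divisor acts as quantum
product by that divisor. We do this without Hamiltonian fibrations or their
Gromov--Witten invariants. For a Morse function whose minima lie in the conical end,
the relevant continuation map counts a single solution, and that solution is constant.

We also deduce Ritter's generation theorem for Morse superpotentials, without
deforming the symplectic form.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Closed-string mirror symmetry for non-compact toric manifolds}
Our aim is to compute the quantum cohomology $QH^*(X)$, the symplectic cohomology
$SH^*(X)$ and the canonical map
$$c^*:QH^*(X)\to SH^*(X)$$
for the toric manifolds introduced by Ritter \cite{R16}, using only the basic
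constructions of Hamiltonian Floer theory.

Let $(X,\omega)$ be the toric manifold of an unbounded Delzant polyhedron with a vertex,
$$\Delta=\{y\in\R^n:\langle y,e_i\rangle\geq\lambda_i\textrm{ for }i=1,\ldots,r\}.$$
The moment map $\mu:X\to\Delta$ is proper. The function
$H_i=\langle\mu,e_i\rangle-\lambda_i\geq0$ vanishes exactly on the toric divisor $D_i$,
and it generates the rotation of period $1$ around $D_i$.

\begin{definition}[{\cite[Definition 1.4]{R16}}]\label{Def admissible}
$X$ is \emph{\textbf{admissible}} if:
\begin{enumerate}
\item outside a compact domain, $X$ is a conical end
$(\Sigma\times[1,\infty),d(R\alpha))$ over a closed contact manifold $(\Sigma,\alpha)$;
\item $c_1(TX)=\lambda_X[\omega]$ with $\lambda_X>0$;
\item $H_i=f_iR+\textrm{constant}$ for large $R$, where $f_i:\Sigma\to[0,\infty)$ is
Reeb-invariant;
\item some $f_i$ is everywhere positive.
\end{enumerate}
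\end{definition}

Let $\K$ be any field, let $\Lambda$ be the Novikov field of series $\sum a_kt^{n_k}$
with $a_k\in\K$ and real $n_k\to\infty$, and put $T=t^{1/\lambda_X}$. Let $C\subset\R^n$
be the cone spanned by the $e_i$. Each $v\in C$ attains a minimum on $\Delta$, so $C$ is
the union of the cones of the fan. Thus each $v\in C\cap\Z^n$ has a unique
\emph{normal form}
$$\textstyle v=\sum c_je_j\qquad\textrm{with }c_j\in\Z_{\geq0}\textrm{ and }
\bigcap_{c_j>0}D_j\neq\emptyset .$$
An index set $I$ is \emph{primitive} if it is minimal with
$\bigcap_{i\in I}D_i=\emptyset$. Let $\mathcal J$ be the ideal of the linear relations
and the quantum Stanley--Reisner (SR) relations,
\begin{equation}\label{Eq relations}
\sum_i\langle\xi,e_i\rangle\,x_i=0,\qquad\qquad
\prod_{i\in I}x_i=T^{|I|-\sum c_j}\prod_jx_j^{c_j},
\end{equation}
where $\xi\in\Z^n$, $I$ is primitive, and $\sum c_je_j$ is the normal form of
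$\sum_{i\in I}e_i$. Finally, put
$$\textstyle W=\sum t^{-\lambda_i}z^{e_i},\qquad
R_X=\Lambda[z^{e_1},\ldots,z^{e_r}],\qquad
\Jac(W)=\Lambda[z_1^{\pm1},\ldots,z_n^{\pm1}]/(\partial W).$$
{\bf Convention.} \emph{The ideal $(\partial W)$ is generated by the logarithmic
derivatives $z_j\partial_{z_j}W$. These lie in $R_X$, and in the Laurent ring they
generate the same ideal as the $\partial_{z_j}W$.}

\begin{theorem}[{Ritter \cite[Theorem 1.5]{R16}}]\label{Thm main}
For admissible $X$ there are algebra isomorphisms:
\begin{enumerate}
\item $QH^*(X)\cong\Lambda[x_1,\ldots,x_r]/\mathcal J$, with $\PD[D_i]\mapsto x_i$;
\item $SH^*(X)\cong\Lambda[x_1^{\pm1},\ldots,x_r^{\pm1}]/\mathcal J$, with
$c^*\PD[D_i]\mapsto x_i$;
\item $QH^*(X)\cong R_X/(\partial W)$, with $x_i\mapsto t^{-\lambda_i}z^{e_i}$ and
$c_1(TX)\mapsto W$;
\item $SH^*(X)\cong\Jac(W)$, with $x_i\mapsto t^{-\lambda_i}z^{e_i}$ and
$c^*c_1(TX)\mapsto W$.
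\end{enumerate}
In both presentations $c^*$ is the localization map. It is surjective, and its kernel is
the sum of the generalized $0$-eigenspaces of the $z^{e_i}$ (equivalently of
$z_1,\ldots,z_n$, in coordinates where the normals at some vertex are the standard basis).
\end{theorem}

\subsection{Computing rotations without counting sections}
Seidel \cite{Se97} showed that Hamiltonian loops act on Floer cohomology.
McDuff--Tolman \cite{MT} used this to derive Batyrev's relations \cite{Ba} for closed
toric manifolds from the relations between rotations. Ritter \cite{R14,R16} carried this
over to non-compact manifolds, and observed that the same rotations compute the direct
limit which defines $SH^*(X)$. We keep this outline. Its formal part is brief
(Section \ref{Sub rotation}): each $v\in C\cap\Z^n$ gives a module endomorphism $S_v$ of
$QH^*(X)$, and after setting $T=1$ one has $S_vS_w=S_{v+w}$. The substance of
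Theorem \ref{Thm main} is the following identity.

\begin{proposition}\label{Prop key}
$S_{e_i}$ is quantum product by $\PD[D_i]$.
\end{proposition}

In \cite{R16} this rests on the Gromov--Witten theory of \cite{R14}. One builds a
non-compact Hamiltonian fibration over $S^2$ and defines counts of its holomorphic
sections. One identifies these counts with $S_{e_i}$ by a gluing theorem, which involves
an inverse PSS map and hence non-monotone homotopies. One then determines the
contribution of the fixed locus \cite[Lemma 1.6]{R16}, following \cite{MT}.

Section \ref{Sec divisor} replaces all of this by a computation at one fixed point
$p\in D_i$. The function $-H_i$ is unbounded below. After tilting it slightly and bending
it upwards at infinity, we get a Morse function $K$ in which $p$ represents $\PD[D_i]$,
and whose minima all lie in the conical end. The unit is also represented by $p$, for a
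tilt of $+H_i$, and the rotation fixes $p$. It remains to see that a continuation map
sends $p$ to $p$. Index and energy leave only the constant solution and solutions whose
output is a minimum. The latter are excluded by Stokes' theorem, since $\omega$ is exact
on the end. As $K$ is time-independent and can be scaled to be small, no
Gromov--Witten invariant has to be identified.

The algebra also shortens: induction on degree takes the place of Batyrev's theorem on
generators of the ideal of relations, and of the valuation lemma of \cite{MT}. The outside
inputs for Theorem \ref{Thm main} are the classical cohomology ring of $X$ and the general
facts about Floer cohomology listed in Section \ref{Sub review}.
\\[1mm]
{\bf Remark.} \emph{That energy singles out constant solutions at an extremum is a familiar
idea; see \cite[Lemma 3.1]{MT} and \cite{KL}. The Stokes argument is due to
Abouzaid--Seidel \cite{AS}, and was extended to Reeb-invariant slopes in \cite{R16}; we prove
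the version we need in Appendix \ref{App}. There are two later treatments.
Ritter--\v{Z}ivanovi\'c \cite{RZ} extend the theorem to Fano semiprojective toric manifolds,
again by rotation classes. J.~Smith \cite{Sm1} computes $QH^*(X)$ in greater generality,
using the Kodaira--Spencer map of Lagrangian Floer theory and Reisner's criterion; that
argument does not compute $SH^*(X)$.}

\subsection{Generation of the wrapped Fukaya category}
Take $\K=\C$. A critical point $z$ of $W$ determines a local system on the monotone torus
fibre. This gives an object $L_z$ of the compact and wrapped Fukaya categories
$\mathcal F_\lambda(X)$ and $\mathcal W_\lambda(X)$ of \cite{RS}, where $\lambda=W(z)$.

\begin{theorem}\label{Thm generation}
Let $X$ be admissible, and let $\lambda$ be a critical value of $W$ all of whose critical
points are non-degenerate. Then the $L_z$ with $W(z)=\lambda$ split-generate
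$\mathcal W_\lambda(X)$. If $\lambda\neq0$, they also split-generate $\mathcal F_\lambda(X)$.
\end{theorem}

For $\lambda\neq0$ this is due to Ritter \cite{R16}, who separates the critical values by
deforming $\omega$, and then undoes the deformation by matrix perturbation theory. In
Section \ref{Sec generation} we separate the critical points by the joint eigenvalues of the
$x_i$, so nothing is deformed. Joint eigenvalues are used for closed toric manifolds in
\cite{Sm2}; see also \cite[Section 6.1]{Sa} for a short proof in the closed case.

\section{Rotation maps on Floer cohomology}

\subsection{The moment map and the Novikov variable}\label{Sub toric}
Write $x_i=\PD[D_i]$. For $v\in\R^n$ let $\mu_v=\langle\mu,v\rangle$. We call the torus
fixed points \emph{vertices}. At a vertex $q$, the $e_j$ with $q\in D_j$ form a basis of
$\Z^n$, and we call the coordinates $a_j$ of $v$ in this basis the \emph{weights} of $v$ at
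$q$. In an equivariant Darboux chart at $q$,
\begin{equation}\label{Eq chart}
\textstyle D_j=\{w_j=0\},\qquad\mu_v=\mu_v(q)+\pi\sum a_j|w_j|^2 .
\end{equation}
Every face of $\Delta$ has a vertex. So if no weight of $v$ vanishes, $\mu_v$ is a Morse
function whose critical points are the vertices, and the index is twice the number of
negative weights. If no weight is an integer, the vertices are the only $1$-periodic orbits
of $\mu_v$, and they are non-degenerate.

We use the classical formulas $c_1(TX)=\sum x_i$, $[\omega]=-\sum\lambda_ix_i$ and
\begin{equation}\label{Eq classical}
\textstyle H^*(X;\K)=\K[x_1,\ldots,x_r]\big/
\big(\textrm{linear relations},\ \prod_{i\in I}x_i\textrm{ for primitive }I\big).
\end{equation}
(For non-compact $X$, recall that the integral equivariant cohomology of any smooth toric
variety is its Stanley--Reisner ring \cite{BDP}. This gives \eqref{Eq classical}, because a
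proper Morse function $\mu_v$ builds $X$ out of even-dimensional cells.)

Monotonicity says that $\sum(\lambda_i+1/\lambda_X)x_i=0$ in $H^2(X;\R)$. So there is
$y_0\in\R^n$ with
\begin{equation}\label{Eq barycentre}
\langle y_0,e_i\rangle-\lambda_i=1/\lambda_X\qquad\textrm{for all }i.
\end{equation}

Once the orbits are capped, the quantum and Floer complexes are graded, with $|T|=2$.
Multiplying each generator of degree $d$ by $T^{-d/2}$ therefore removes $T$ from all
structure constants. So $QH^*$, $SH^*$ and $c^*$ are obtained from their versions at $T=1$
by extending scalars from $\K$ to $\Lambda$, with $x_i$ replaced by $Tx_i$. The same
substitution removes $T$ from \eqref{Eq relations}. By \eqref{Eq barycentre}, replacing $z$
by $t^{y_0}z$ turns $t^{-\lambda_i}z^{e_i}$ into $Tz^{e_i}$. Hence we may assume:
$$\textbf{until Section \ref{Sec generation}, we work over $\K$, with $T=1$ and
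$\textstyle W=\sum z^{e_i}$.}$$

The $\lambda_i$ no longer appear in the statement, so we are free to translate $\mu$. After
doing so, and shrinking the conical end, Definition \ref{Def admissible}(3) gives
\begin{equation}\label{Eq homogeneous}
\mu_v=f_vR\quad\textrm{on the end }\{R\geq1\},
\end{equation}
where $f_v$ is linear in $v$ and $f_{e_i}=f_i$. We take the end to contain no vertex. Sets such
as $\{R\leq2\}$ are understood to include the compact part of $X$.

For $v\in C$ we have $f_v\geq0$. The $f_i$ have no common zero, as $\mu$ is proper. Hence
$f_v>0$ for $v$ in the interior of $C$.

\subsection{Review of Floer cohomology}\label{Sub review}
A \emph{slope} is a function $f=f_v+m$ on $\Sigma$, with $v\in\R^n$ and $m\in\R$. A Hamiltonian
has slope $f$ if it equals $fR+\textrm{constant}$ for large $R$. Let $\theta=R\alpha$ and
$\omega(\cdot,X_H)=dH$. Where $H=fR$, homogeneity and Reeb-invariance give
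\begin{equation}\label{Eq slope}
\theta(X_H)=H,\qquad dR(X_H)=0 .
\end{equation}
Almost complex structures $J$ are $\omega$-compatible, may depend on the domain, and are of
\emph{contact type} for large $R$, meaning $\theta\circ J=dR$. We count finite energy solutions
$u:\R\times S^1\to X$ of
\begin{equation}\label{Eq Floer}
\partial_su+J(\partial_tu-X_{H_s})=0,
\end{equation}
with input at $s=+\infty$ and output at $s=-\infty$. If the input and output are constant
orbits $p$ and $q$, of degrees $|p|$ and $|q|$, then $u$ closes up to a sphere. Its index is
$|q|-|p|+2c_1(u)$, and its energy is
\begin{equation}\label{Eq energy}
\textstyle 0\leq\int|\partial_su|^2
=c_1(u)/\lambda_X+H_{-\infty}(q)-H_{+\infty}(p)+\int(\partial_sH_s)(u).
\end{equation}
Fix a non-increasing function $\rho(s)$, equal to $1$ for $s\ll0$ and to $0$ for $s\gg0$.

When the slope of $H_s$ is non-increasing in $s$, solutions stay in a compact set
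(Appendix \ref{App}). So the usual constructions for monotone manifolds apply
\cite{Fl,FHS,HS,PSS}. We need the following facts, none of which involves the torus action.

\begin{itemize}
\item[(F1)] \emph{Continuation.} The Floer cohomology of a non-degenerate Hamiltonian depends
only on its slope $f$; we write $HF^*(f)$. There are functorial continuation maps
$\kappa:HF^*(f)\to HF^*(f')$ for $f\leq f'$. By definition, $SH^*(X)$ is the direct limit over
constant slopes.

\item[(F2)] \emph{Module structure.} Counting Floer cylinders with $u(0,0)$ on a locally finite
cycle makes $HF^*(f)$ a $QH^*(X)$-module, and $\kappa$ is a module map. For $f>0$, counting
solutions for $H_s=\rho(s)H$ with $u(+\infty)$ on such a cycle defines the PSS map
$c_f:QH^*(X)\to HF^*(f)$. It is a module map, and $\kappa c_f=c_{f'}$. The limit $c^*$ is a
unital ring homomorphism.

\item[(F3)] \emph{Small Hamiltonians.} Let $K$ be a Morse function of positive slope, and fix
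a time-independent $J$ for which its gradient flow is Morse--Smale. For small $\eps>0$, and
small perturbations of $J$, the complex $CF^*(\eps K)$ is generated by the critical points of
$K$, whose degrees are their Morse indices. The Floer differential $d$, and the PSS chain map
$\Psi$ on the Morse complex of $K$, satisfy
$$dq=d_{\mathrm{Morse}}\,q+(\textrm{index}<|q|),\qquad\Psi(q)=q+(\textrm{index}<|q|).$$
In particular, $\Psi$ is an isomorphism.
\end{itemize}

\noindent{\bf Technical Remark.} \emph{{\rm(F3)} only concerns solutions with $c_1(u)\leq0$, as
the other rigid solutions lower the index. It is the usual reduction to gradient lines
\cite[Theorem 7.3]{SZ}, \cite{HS}; for $\Psi$ compare \cite[Lemma 4.8]{Se16}. We recall the reason.
Such solutions have energy $O(\eps)$, so $du\to0$ uniformly as $\eps\to0$. If $\partial_tu\neq0$
along a sequence, divide $\partial_tu$ by its maximal norm and recentre at the maximum. A
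subsequence converges to a non-zero bounded holomorphic map $\R\times S^1\to\C^n$ with zero mean
on each circle, contradicting Liouville's theorem. So the solutions are gradient lines. They are
regular because the linearized operator is invertible on the non-zero Fourier modes.}
\\[1mm]
{\bf Convention.} \emph{Signs are defined by orientation lines \cite{Ab}. We take $J$ standard at
each vertex, in the chart \eqref{Eq chart}. For a Hamiltonian equal to some $\mu_v$ near a vertex,
the linearized equation there is complex linear, and we give that generator the complex
orientation. In {\rm(F3)} this corresponds to the complex orientation of the descending space.}

\subsection{The rotation maps}\label{Sub rotation}
This construction is from \cite{Se97,R14,R16}. For $v\in\Z^n$, the flow $g_t$ of $\mu_v$ has
period $1$. On the end it preserves $R$ and $\theta$, by \eqref{Eq slope} and Cartan's formula.
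It also preserves $\mu$. So it preserves slopes and the contact type condition. The substitution
$u(s,t)\mapsto g_t^{-1}u(s,t)$ identifies the solutions of \eqref{Eq Floer} for $(H_s,J)$ with
those for $(H_s\circ g_t-\mu_v,\,g_t^*J)$. It also identifies their linearized operators and
orientation lines. We get isomorphisms
$$\sigma_v:HF^*(f)\to HF^*(f-f_v),\qquad\sigma_v\sigma_w=\sigma_{v+w},\qquad
\sigma_v\kappa=\kappa\sigma_v .$$
They are module maps, because the substitution does not move $u(0,0)$. At the chain level,
$\sigma_v:CF^*(\mu_w)\to CF^*(\mu_{w-v})$ sends each vertex to itself. The sign is $+1$, since
$dg_t$ is complex linear there.

For $v\in C\cap\Z^n$ we have $f_v\geq0$, so we can define module endomorphisms
\begin{equation}\label{Eq Sv}
S_v=\kappa\sigma_v:HF^*(f)\to HF^*(f),\qquad S_vS_w=S_{v+w}.
\end{equation}
By (F3), we may fix a small constant slope $\delta>0$ and identify $QH^*(X)=HF^*(\delta)$ via
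$c_\delta$. This defines the maps in Proposition \ref{Prop key}.

\section{The rotation around a toric divisor}\label{Sec divisor}

\subsection{A Morse function whose minima lie in the conical end}
Fix $i$ and a vertex $p\in D_i$. Choose a small generic vector $\eta\in\R^n$ whose weights at $p$
are positive. Then $\mu_{\eta+e_i}$ is a Morse function of positive slope, and $p$ is its only
local minimum. Consider the Morse function
$$G=\mu_{\eta-e_i}=\mu_\eta-H_i-\lambda_i .$$
We take $\eta$ so small that its weights lie in $(-1,1)$ and the following hold.
\begin{itemize}
\item \emph{$G$ has no local minimum.} Indeed $f_i\not\equiv0$, so $f_\eta-f_i$ is negative
somewhere. Thus $\eta-e_i\notin C$, and $\eta-e_i$ has a negative weight at each vertex.
\item \emph{$p$ is the only vertex of index $2$ with $G\geq G(p)$.} Indeed $G<G(p)$ at the
vertices where $H_i>0$. At a vertex of $D_i$ the normal direction is descending, so the index is
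$2$ exactly at the minimum of $\mu_\eta|_{D_i}$, which is $p$.
\end{itemize}

\begin{lemma}\label{Lem K}
There is a Morse function $K\geq G$ of positive slope, equal to $G$ on $\{R\leq2\}$, such that:
\begin{enumerate}
\item[(a)] every local minimum $q$ lies in $\{R>2\}$ and has $K(q)<0$;
\item[(b)] $p$ is the only critical point of index $2$ with $K\geq K(p)$;
\item[(c)] $p$ is a Morse cocycle representing $x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h(R)$ be convex, zero for $R\leq2$, positive for $R>2$, and eventually linear with slope
greater than $\max|f_{\eta-e_i}|$. The critical points of $G+h$ other than the vertices form a
compact subset of $\{R>2\}$. At such a point,
$$0=R\,\partial_R(G+h)=G+Rh',\qquad\textrm{so}\qquad G+h=h-Rh'<0 .$$
By \eqref{Eq homogeneous}, replacing $h$ by $Mh(R/M)$ multiplies these critical values by $M$.
Take $M$ so large that they are also less than $G(p)$. Let $K$ be a small Morse perturbation of
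$G+h$, supported near that compact set, where $h>0$. Then $K\geq G$, and (a) and (b) hold.

On $D_i$ we have $K\geq G\geq K(p)$. So the Thom class of $D_i$ lifts $x_i$ to
$H^2(X,\{K\leq a\})$ for $a$ just below $K(p)$. This group is computed by the critical points
with $K\geq K(p)$. By (b), the lift is represented by a multiple of $p$. The coefficient is the
intersection number of $D_i$ with the descending disc of $p$, which is $+1$.
\end{proof}

\emph{Example. For $X=\C$, the function $G+h$ has a local maximum at $p=0$, surrounded by a circle
of minima. The perturbation breaks the circle into a minimum and a saddle.}

From now on, $J$ is also of contact type on $\{1\leq R\leq2\}$. This region contains none of the
orbits used below, so the condition does not obstruct transversality.

\subsection{The continuation map}
For small $\eps>0$, rotating the Hamiltonian $\eps\mu_{\eta+e_i}$ by $e_i$ gives
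$$H'=\eps\mu_{\eta+e_i}-\mu_{e_i}=\mu_{\eps\eta-(1-\eps)e_i}.$$
Its $1$-periodic orbits are the vertices. All have even degree, so each is a cocycle.

\begin{lemma}\label{Lem continuation}
For small $\eps$, there is a continuation chain map $CF^*(H')\to CF^*(\eps K)$ sending $p$ to $p$.
\end{lemma}
\begin{proof}
The difference
$$N=\eps K-H'=(1-2\eps)\mu_{e_i}+\eps(K-G)$$
attains its global minimum at $p$, and is non-negative on the end. So the homotopy
$H_s=H'+\rho(s)N$ satisfies
\begin{equation}\label{Eq monotone}
\partial_sH_s\leq\rho'(s)N(p)\ \textrm{ on }X,\qquad\quad
\partial_sH_s\leq0\ \textrm{ on the end}.
\end{equation}

\emph{Regularity.} Generic $J$ makes all solutions regular, except possibly those with
$\partial_su\equiv0$. These are constant at a vertex $q$. If $q\notin D_i$, then $N(q)>N(p)$, so the
first inequality in \eqref{Eq monotone} is strict near $q$ when $\rho'(s)<0$. A small perturbation
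of $H_s$ there removes this constant solution and preserves \eqref{Eq monotone}.

If $q\in D_i$, then by \eqref{Eq chart} the linearized operator is the direct sum of the operators
$\partial_s+\sqrt{-1}\,\partial_t+2\pi a_j(s)$, where $a_j(s)$ are the weights of $H_s$ at $q$. The
weight $a_i(s)$ stays in $(-1,0)$, and the others are non-integer constants. On the $k$-th Fourier
mode we get $\partial_s+2\pi(a_j(s)-k)$, which is invertible because $a_j(s)-k$ is bounded away from
zero. So the constant solution is regular of index $0$. It counts as $+1$, since the operator is
complex linear. In particular, $p$ has degree $2$ for $H'$, as it does for $\eps K$.

\emph{The count.} Let $u$ be a solution of index $0$ with input $p$ and output $q$. Then
$|q|+2c_1(u)=2$, so $c_1(u)\leq1$. By \eqref{Eq energy} and \eqref{Eq monotone},
$$\textstyle 0\leq\int|\partial_su|^2\leq c_1(u)/\lambda_X+\eps\big(K(q)-K(p)\big).$$
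For small $\eps$ this excludes $c_1(u)<0$.

If $c_1(u)=1$, then $q$ is a local minimum. By Lemma \ref{Lem K}(a), it lies in $\{R>2\}$ and
$K(q)<0$. Apply Lemma \ref{Lem escape} at a generic level $R_0\in(1,2)$. By \eqref{Eq monotone}, the
part of $u$ in $\{R\geq R_0\}$ has energy at most $\eps K(q)<0$, which is impossible.

If $c_1(u)=0$, then $|q|=2$ and $K(q)\geq K(p)$. So $q=p$ by Lemma \ref{Lem K}(b). The energy is
then zero, and $u$ is the constant solution.
\end{proof}

\subsection{The PSS map}

\begin{lemma}\label{Lem PSS}
For small $\eps$, we have $\Psi(p)=p$ in $CF^*(\eps K)$.
\end{lemma}
\begin{proof}
By (F3), $\Psi(p)=p+b$, where $b$ is a combination of local minima. Both $\Psi(p)$ and $p$ are Floer
cocycles, by Lemmas \ref{Lem K}(c) and \ref{Lem continuation}. So $d_{\mathrm{Morse}}\,b=db=0$, and $b$
is a multiple of the sum of all local minima.

It thus suffices to show that a global minimum $q$ of $K$ has coefficient zero in $b$. This coefficient
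counts solutions $u$ for $H_s=\rho(s)\eps K$ with output $q$ and $c_1(u)=1$. Apply
Lemma \ref{Lem escape} at a generic $R_0\in(1,2)$, with $S=u^{-1}\{R\geq R_0\}$. Since $K\geq K(q)$ and
$K(q)<0$, we have $\rho'K\leq|\rho'|\,|K(q)|$, so
$$\int_S|\partial_su|^2\leq\eps K(q)+\eps|K(q)|\int_{\R\times S^1}|\rho'|=0 .$$
Hence $u\equiv q$ for $s\ll0$, and then for all $s$, since $u$ cannot move while it is in
$\{R>R_0\}$. This contradicts $c_1(u)=1$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{Prop key}}]
Take $\eps$ so small that the slopes of $\eps\mu_{\eta+e_i}$ and $\eps K$ are less than $\delta$. By
(F3), the PSS image of $1$ in $CF^*(\eps\mu_{\eta+e_i})$ is the unique minimum $p$. The maps
$$CF^*(\eps\mu_{\eta+e_i})\stackrel{\sigma_{e_i}}{\longrightarrow}CF^*(H')
\stackrel{\kappa}{\longrightarrow}CF^*(\eps K)$$
send $p\mapsto p\mapsto p$, by Lemma \ref{Lem continuation}. The result is the PSS image of $x_i$, by
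Lemmas \ref{Lem K}(c) and \ref{Lem PSS}. Now continue to the slope $\delta$. As $\kappa$ commutes with
$\sigma_{e_i}$ and with the PSS maps, we get $S_{e_i}(1)=x_i$. The claim follows because $S_{e_i}$ is a
module map.
\end{proof}

\section{The presentations of $QH^*(X)$ and $SH^*(X)$}

\subsection{The quantum SR-relations lower the degree}

\begin{lemma}\label{Lem algebra}
In each quantum SR-relation, $\sum c_j<|I|$. Moreover, $x_i\mapsto z^{e_i}$ defines an isomorphism
$\K[x_1,\ldots,x_r]/\mathcal J\cong R_X/(\partial W)$.
\end{lemma}
\begin{proof}
By \eqref{Eq barycentre}, $H_i=\langle\mu-y_0,e_i\rangle+1/\lambda_X$. Therefore
$$\textstyle\sum_{i\in I}H_i-\sum c_jH_j=(|I|-\sum c_j)/\lambda_X .$$
Evaluate at a point of $\bigcap_{c_j>0}D_j$. The second sum vanishes there, and the first is positive
because $\bigcap_{i\in I}D_i=\emptyset$. This proves the inequality.

Call $\prod x_j^{c_j}$ normal if $\sum c_je_j$ is a normal form. Any other monomial is divisible by
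$\prod_{i\in I}x_i$ for some primitive $I$, so a quantum SR-relation lowers its degree. By induction, the
normal monomials span the quotient of $\K[x_1,\ldots,x_r]$ by these relations. The relations hold among
the $z^{e_i}$, and the normal monomials map bijectively to the basis $\{z^v:v\in C\cap\Z^n\}$ of $R_X$. So
that quotient is $R_X$. The linear relations for the standard basis vectors $\xi$ become the
$z_j\partial_{z_j}W$.
\end{proof}

\subsection{From the rotations to the Jacobian ring}

\begin{proof}[{\bf Proof of Theorem \ref{Thm main}}]
By Proposition \ref{Prop key} and \eqref{Eq Sv}, the quantum monomial $\prod x_i^{a_i}$ equals $S_v(1)$
for $v=\sum a_ie_i$. It thus depends only on $v$, so the quantum SR-relations hold in $QH^*(X)$. The linear
relations hold in $H^2(X)$. We obtain a homomorphism
$$\K[x_1,\ldots,x_r]/\mathcal J\to QH^*(X).$$
Choose monomials which give a basis of $H^*(X)$ in \eqref{Eq classical}. By Lemma \ref{Lem algebra}, the top
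degree parts of the relations \eqref{Eq relations} are the relations in \eqref{Eq classical}. So by induction
on degree, the chosen monomials span the left side. Their images form a basis of $QH^*(X)$, since quantum and
cup product agree up to terms of lower degree. This proves (1). Lemma \ref{Lem algebra} and
$c_1(TX)=\sum x_i$ then give (3).

Now take $v=e_1+\cdots+e_r$. Then $S_v$ is quantum product by $x=x_1\cdots x_r$. As $f_v>0$, the slopes
$\delta+kf_v$ are cofinal, so they compute $SH^*(X)$. Following \cite{R14}, identify $HF^*(\delta+kf_v)$ with
$HF^*(\delta)$ via $\sigma_{kv}$. The continuation maps become
$\sigma_{(k+1)v}\,\kappa\,\sigma_{kv}^{-1}=S_v$, so as modules
$$SH^*(X)\cong\varinjlim\big(QH^*(X)\stackrel{x}{\to}QH^*(X)\stackrel{x}{\to}\cdots\big)
=QH^*(X)[x^{-1}],$$
and $c^*$ is the localization map.

The algebra $QH^*(X)$ is commutative and finite-dimensional, so it is a product of local algebras.
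Localization discards the factors on which some $x_i$ is nilpotent. Thus $c^*$ is surjective, with the
stated kernel. Since $c^*$ is a ring homomorphism, the identification above respects products. This
proves (2).

Finally, inverting all $z^{e_i}$ in $R_X$ gives the Laurent ring. So does inverting only the $n$ of them which
belong to one vertex. This proves (4) and the last assertion.
\end{proof}

\emph{Example. For $\mathcal O(-k)\to\C P^m$ with $1\leq k\leq m$, the only primitive relation is
$e_1+\cdots+e_{m+1}=ke_{m+2}$. The linear relations give $x_1=\cdots=x_{m+1}$ and $x_{m+2}=-kx_1$. So
$QH^*=\K[x_1]/(x_1^{m+1}-(-kx_1)^k)$ and $SH^*=\K[x_1^{\pm1}]/(x_1^{m+1-k}-(-k)^k)$.}

\section{The Fukaya category: generation by the torus fibre}\label{Sec generation}

\subsection{Review of the generation criterion}
We now take $\K=\C$ and restore $T$, keeping the normalization \eqref{Eq homogeneous}. Let $QH^*(X)_\lambda$
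and $SH^*(X)_\lambda$ be the generalized $\lambda$-eigenspaces of $c_1(TX)$. We quote the following results,
which are also the starting point in \cite{R16}.

\begin{itemize}
\item[(G1)] (\cite{CO}, \cite[Section 6]{Au}, \cite[Section 12]{RS}.) Let $z$ be a critical point of $W$. The
point class is a cocycle in $CF^*(L_z,L_z)$. The Maslov $2$ discs through a generic point of $L_z$ are
$u_1,\ldots,u_r$, where $u_j\cdot D_i=\delta_{ij}$ and $u_j$ has weight $t^{-\lambda_j}z^{e_j}$. Consequently
$x_i$ acts on $HF^*(L_z,L_z)$ as the scalar $t^{-\lambda_i}z^{e_i}$.
\item[(G2)] (\cite{RS}.) The open-closed map $\mathcal{OC}^0:HF^*(L,L)\to QH^*(X)$ is a $QH^*(X)$-module map.
Suppose $a$ is a sum of values of $\mathcal{OC}^0$ for some objects of $\mathcal F_\lambda(X)$. These objects
split-generate $\mathcal F_\lambda(X)$ if $a$ is invertible in $QH^*(X)_\lambda$. They split-generate
$\mathcal W_\lambda(X)$ if $c^*a$ is invertible in $SH^*(X)_\lambda$.
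\end{itemize}

\subsection{Separating critical points by the toric divisors}

\begin{proof}[{\bf Proof of Theorem \ref{Thm generation}}]
By Theorem \ref{Thm main}, $QH^*(X)=\ker c^*\times\prod_zA_z$, where $A_z$ is the local ring of $\Jac(W)$ at the
critical point $z$. If $z$ is non-degenerate, then $A_z$ is a field.

Let $a_z=\mathcal{OC}^0[\mathrm{pt}]$ for the object $L_z$. By (G1) and (G2),
$x_ia_z=t^{-\lambda_i}z^{e_i}a_z$ for every $i$. The $x_i$ generate $QH^*(X)$, so $a_z\in A_z$. By
Definition \ref{Def admissible}(4), some divisor $D_i$ is compact. The pairing of $a_z$ with the cycle $D_i$ counts
the Maslov $2$ discs through the point which meet $D_i$. It equals $\pm t^{-\lambda_i}z^{e_i}$, so $a_z\neq0$. Hence
$\sum_{W(z)=\lambda}a_z$ is invertible in $\prod_{W(z)=\lambda}A_z\cong SH^*(X)_\lambda$, and (G2) gives the claim
for $\mathcal W_\lambda(X)$.

For $\lambda\neq0$, the claim for $\mathcal F_\lambda(X)$ follows once $c_1(TX)$ is known to be nilpotent on
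$\ker c^*$. If $D_j$ is non-compact, then $H_j=f_jR-\lambda_j$ attains its minimum $0$ at a point with $R>1$. So
$f_j$ vanishes there, and $\lambda_j=0$. Thus $c_1(TX)=-\lambda_X\sum\lambda_jx_j$ involves only compact divisors.
If $D_j$ is compact, then $e_j$ is interior to $C$, so $ke_j-e_i\in C$ for all $i$ and large $k$. Hence every $x_i$
divides a power of $x_j$. On each local factor of $\ker c^*$ some $x_i$ is nilpotent, and therefore so is $x_j$.
\end{proof}

\appendix
\section{The no escape inequality}\label{App}

We use the argument of \cite[Lemma 7.2]{AS} and \cite[Appendix C]{R16}, allowing the output to lie in the conical
end as in \cite[Lemma 2.2]{CiO}.

\begin{lemma}\label{Lem escape}
Let $u$ solve \eqref{Eq Floer}. Let $R_0>1$ be a regular value of $R\circ u$ which the limits of $u$ avoid. Suppose
that near $\{R=R_0\}$, $J$ is of contact type and $H_s=f_sR$ for slopes $f_s$. Suppose also that the input lies in
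$\{R<R_0\}$, or that $H_s=0$ for $s\gg0$. Then, for $S=u^{-1}\{R\geq R_0\}$,
$$\int_S|\partial_su|^2\leq A+\int_S(\partial_sH_s)(u),$$
where $A=0$ if the output lies in $\{R<R_0\}$, and $A=H_{-\infty}(q)$ if the output is a critical point
$q\in\{R>R_0\}$ of a time-independent $H_{-\infty}$.
\end{lemma}
\begin{proof}
On $S$, equation \eqref{Eq Floer} gives
$$|\partial_su|^2\,ds\wedge dt=d\big(u^*\theta-H_s(u)\,dt\big)+(\partial_sH_s)(u)\,ds\wedge dt .$$
Apply Stokes' theorem. The end $s=-\infty$ contributes $A$. The end $s=+\infty$ contributes nothing: either it is
not in $S$, or $H_s=0$ there and $u$ converges to a point.

It remains to treat $\partial S$. Let $j$ be the complex structure of the cylinder and put
$\beta=du-X_{H_s}\otimes dt$, so that \eqref{Eq Floer} reads $\beta=-J\beta j$. By \eqref{Eq slope} and the contact
type condition, along $\partial S$ we have
$$u^*\theta-H_s\,dt=\theta\circ\beta=-dR\circ\beta\circ j=-d(R\circ u)\circ j .$$
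If $\nu$ is the outward normal, $\partial S$ is oriented by $j\nu$. On $j\nu$ this form takes the value
$d(R\circ u)(\nu)\leq0$.
\end{proof}

This gives the compactness used in Section \ref{Sub review}. Suppose the slope of $H_s$ is non-increasing in $s$.
Subtracting a function of $s$, which does not change \eqref{Eq Floer}, we may assume $H_s=f_sR$ for large $R$. Take a
generic $R_0$ beyond all orbits, such that this holds and $J$ is of contact type on a neighbourhood of
$\{R\geq R_0\}$. The Lemma gives $\partial_su=0$ on $S$. If $R(u(s,t))>R_0$ at some point, then $u(\cdot,t)$ is
constant, which is impossible as the output lies in $\{R<R_0\}$. So $u$ stays in $\{R\leq R_0\}$.

\end{document}
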